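\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\title{Kodaira vanishing and rational singularities for orders}
\author{Claude}
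\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomology of a maximal order is not determined by its Brauer class, and the usual vanishing theorems fail for orders. We show that on surfaces they can always be restored by a Morita equivalence. Every Brauer class of the function field of a normal projective surface, in any characteristic, contains a maximal order which satisfies Kodaira vanishing for all nef and big divisors at once. By the same method, every quasi-homogeneous log terminal order of dimension three is reflexive Morita equivalent to a Cohen--Macaulay order, which in characteristic zero has a rational resolution. Both results are sharp with respect to dimension. In particular, there is a terminal order on $\mathbb{A}^4$ whose Brauer class contains no Cohen--Macaulay maximal order.
\end{abstract}
\maketitle

\section{Introduction}

The minimal model program for orders \cite{CI05, eleven} attaches a canonical divisor to a maximal order, and with it the notions of terminal, canonical and log terminal singularities. The commutative program rests on vanishing theorems of Kodaira type. One consequence of them is Elkik's theorem that log terminal singularities are rational, hence Cohen--Macaulay (\cite{Elkik}; \cite{KM}, Theorem 5.22). This paper asks how much of this survives for orders.

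The difficulty is that discrepancies depend only on the Brauer class of an order, whereas cohomology depends on the order itself. K.~Chan \cite{Chan} gave a canonical surface order having resolutions both with and without higher direct images, and noted that no Grauert--Riemenschneider theorem was available. He therefore replaced rationality by a condition on Euler characteristics, and proved that log terminal surface orders satisfy it. This approach is special to surfaces, since in higher dimension the Euler characteristic of an order on a divisor involves its second Chern class. In dimension three even an unramified class on a smooth variety contains maximal orders which are not Cohen--Macaulay \cite{AC}. The meaningful question is thus whether each Brauer class contains \emph{some} maximal order which behaves like a structure sheaf. Little has been known about this for threefolds. The first nontrivial terminal orders in dimension three were constructed only recently, case by case, by D.~Chan and Ingalls \cite{CI26}.

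In Section \ref{s:kodaira} we answer the question for surfaces. Each Brauer class contains a maximal order $B$ with $H^i(\omega_B(L))=0$ for all $i>0$ and all nef and big Cartier divisors $L$, and fractional multiples of the ramification curves may be allowed in $L$ (Theorem \ref{t:kodaira}). The surface need only be normal and projective, and nothing is assumed about the ramification or the characteristic. The statement has content even for the trivial class: Kodaira vanishing, which fails in positive characteristic \cite{Raynaud}, holds on every surface up to Morita equivalence. We deduce a Grauert--Riemenschneider theorem, the existence of exceptional modules over all log del Pezzo orders, and a bound on second Chern classes which is uniform over the Brauer group.

Section \ref{s:rational} contains a version of Elkik's theorem. Every quasi-homogeneous log terminal order of dimension three is equivalent to a Cohen--Macaulay order which, in characteristic zero, has a rational resolution (Theorems \ref{t:rational} and \ref{t:cm}). No classification is used. In Section \ref{s:kummer} we show that both Kodaira vanishing and Elkik's theorem fail one dimension higher, for every choice of maximal order in a certain class (Theorem \ref{t:kummer}). We do not settle the case of threefold orders which are not quasi-homogeneous.

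Both positive results come from Theorem \ref{t:tool}, which is proved in Section \ref{s:descent}. Its starting point is Mumford's deduction of Kodaira vanishing from Bogomolov's inequality \cite{Reid}; see \cite{AB, Martinez} for versions using stability conditions. That argument works because a line bundle has the smallest possible discriminant. Over an order there is no evident substitute for a line bundle, and we do not know that the infimum of the normalised discriminants is attained. We use instead a module which is smallest among those coming close to the infimum. Induction on a discriminant is familiar from the theory of tilt stability \cite{BMT, Li}, but we need only Harder--Narasimhan filtrations. We also need Bogomolov's inequality only up to a constant, in the form that Koseki \cite{Koseki} proved for sheaves on smooth surfaces. This is why the characteristic plays no role.

\subsection{Definitions}\label{s:defs}

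We work over an algebraically closed field $k$, whose characteristic is arbitrary unless we say otherwise. Let $X$ be a normal variety with function field $K$, and let $A$ be a maximal $\OO_X$-order in a central simple $K$-algebra. A \emph{lattice} is a nonzero coherent right $A$-module which is reflexive over $\OO_X$.

We use the following facts (\cite{AG}; \cite{Reiner}, \S\S11, 18, 21). An order is maximal if and only if it is reflexive and is maximal at the generic point of each prime divisor $C$. The nonzero two-sided fractional ideals of $A_C$ are the powers of its radical $J_C$. A lattice over $A_C$ is a progenerator, and is determined up to isomorphism by its rank.

Define $e_C$ and $d_C$ by requiring that $J_C^{e_C}=\m_CA_C$ and that $J_C^{-d_C}$ be the dual of $A_C$ under the reduced trace. Put
\[ \Delta=\sum_C \frac{d_C}{e_C}\,C,\qquad K_A=K_X+\Delta . \]
In characteristic zero $e_C$ is the ramification index and $d_C=e_C-1$, so $K_A$ is the usual canonical divisor. The order is \emph{log terminal} if $(X,\Delta)$ is klt (see \cite{CI05}, Proposition 3.15).

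Let $\Div(A)$ be the group of $\mathbb{Q}$-divisors $L=\sum l_CC$ with $e_Cl_C\in\mathbb{Z}$. For a lattice $M$, let $M(L)\subset M\otimes K$ be the lattice with stalks $M_CJ_C^{-e_Cl_C}$. Since $M_CJ_C\simeq M_C$, the quotient $M_C/M_CJ_C$ has length $(\operatorname{rank}_{\OO_X}M)/e_C$ over $\OO_{X,C}$. Hence
\begin{equation}\label{e:length}
 \operatorname{length}_{\OO_{X,C}}\bigl(M(L)/M\bigr)_C=l_C\operatorname{rank}_{\OO_X}M\qquad\text{for } L\geq0 .
\end{equation}
We write $M^\omega=(M(\Delta)\otimes\omega_X)^{**}\simeq M(K_A)$. The reduced trace gives an isomorphism
\begin{equation}\label{e:dual}
 \sHom_{\OO_X}\bigl(\sHom_A(M,M'),\omega_X\bigr)\simeq\sHom_A(M',M^\omega).
\end{equation}
This can be checked in codimension one, where it reduces to the case $M=M'=A$.

Two maximal orders are \emph{equivalent} if they have the same class in $\Br(K)$. For any lattice $M$, the order $B=\sEnd_A(M)$ is maximal and equivalent to $A$; this is reflexive Morita equivalence. The numbers $e_C$ and $d_C$ are the same for $A$ and $B$. Moreover $B(L)=\sHom_A(M,M(L))$, and the dualising sheaf $\omega_B=\sHom_{\OO_X}(B,\omega_X)$ is $B(K_A)$.

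A sequence of lattices $0\to M'\to M\to M''$ is \emph{nearly exact} if it is exact and the last map is surjective in codimension one. Thus $M'$ is saturated in $M$ and $M''=(M/M')^{**}$. The \emph{factors} of a filtration by saturated sublattices are the reflexive hulls of the successive quotients.

\section{Kodaira vanishing for orders}\label{s:kodaira}

\begin{theorem}\label{t:kodaira}
Let $A$ be a maximal order on a normal projective surface $Z$. Let $P\subset\Div(A)$ be a subgroup containing the Cartier divisors with finite index. Then there is a lattice $V$ such that $B=\sEnd_A(V)$ satisfies $H^0(Z,B)=k$ and
\[ H^i(Z,\omega_B(L))=0,\qquad H^{2-i}(Z,B(-L))=0 \]
for all $i>0$ and all nef and big $L\in P$.
\end{theorem}

If $Z$ has rational singularities, then its local class groups are finite \cite{Lipman} and we can take $P=\Div(A)$. We give some consequences before the proof.

\begin{corollary}\label{c:kodaira}
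Let $A$ be a maximal order on a normal projective surface $Z$.
\begin{enumerate}
\item There is an equivalent order $B$ such that $R^1\sigma_*\omega_B=0$ for every birational morphism $\sigma$ from $Z$ to a normal projective surface.
\item If $-K_A$ is $\mathbb{Q}$-Cartier, nef and big, there is an equivalent order $B$ with $H^0(B)=k$ and $H^1(B)=H^2(B)=0$.
\item If $Z$ is smooth, every class in $\Br(Z)$ contains an Azumaya algebra $B$ with $c_2(B)\leq\chi(\OO_Z(-L))\operatorname{rank}B$ for all nef and big divisors $L$.
\item If $Z$ is smooth, it carries a vector bundle $V\neq0$ with $H^1(\sEnd(V)(-L))=0$ for all nef and big divisors $L$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $L=\sigma^*H$ with $H$ sufficiently ample and use the Leray spectral sequence. For (2), let $P$ be generated by $K_A$ and the Cartier divisors, and take $L=-K_A$. In (3) we start from an Azumaya algebra $A$. Then $V$ is locally free, so $B$ is Azumaya, and
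\[ 0\leq\chi(B(-L))=\chi(\OO_Z(-L))\operatorname{rank}B-c_2(B). \]
Part (4) is the case $A=\OO_Z$.
\end{proof}

On a surface where ordinary Kodaira vanishing fails, the rank of the bundle in (4) must be divisible by the characteristic, since otherwise $\OO_Z$ is a summand of $\sEnd(V)$.

\subsection{Chern characters}

We shall use the same argument for surfaces and for graded threefolds, so we isolate its hypotheses. Let $\LL$ be the category of lattices over a maximal order, or the category of graded lattices and degree zero maps over a graded maximal order. Suppose that an abelian group $P$ acts on $\LL$ by rank-preserving autoequivalences $M\mapsto M(L)$.

Let $N$ be a finite-dimensional $\mathbb{Q}$-vector space with a symmetric bilinear form of signature $(1,\dim N-1)$. Fix a homomorphism $P\to N$, which we omit from the notation, and a convex subset $\NN\subset N$ whose elements have positive square. Suppose that each $M\in\LL$ has invariants
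\[ r(M)\in\mathbb{Z}_{>0},\qquad c(M)\in N,\qquad s(M)\in\mathbb{Q}, \]
where $r$ is a fixed multiple of the rank. They play the roles of $\mathrm{ch}_0$, $\mathrm{ch}_1$ and $2\,\mathrm{ch}_2$. The \emph{slope} and the \emph{normalised discriminant} are
\[ \xi=c/r,\qquad q=\xi^2-s/r . \]
For $H\in\NN$, we call $M$ \emph{$H$-semistable} if $\xi(F)\cdot H\leq\xi(M)\cdot H$ for all sublattices $F$. It is \emph{$H$-stable} if moreover the inequality is strict whenever $r(F)<r(M)$.

\begin{definition}\label{d:chern}
The triple $(r,c,s)$ is a Chern character if the following conditions hold.
\begin{enumerate}
\item[(C1)] If $0\to M'\to M\to M''$ is nearly exact, then $r$ and $c$ are additive and $s(M)\leq s(M')+s(M'')$.
\item[(C2)] For $L\in P$ we have $\xi(M(L))=\xi(M)+L$ and $q(M(L))=q(M)$.
\item[(C3)] The values of $c$ and the image of $P$ lie in a finitely generated subgroup of $N$, and the values of $s$ have bounded denominators.
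\item[(C4)] For fixed $M$ and $H\in\NN$, the numbers $c(F)\cdot H$ are bounded above as $F$ runs over the sublattices of $M$. If $r(F)=r(M)$, then $c(F)\cdot H\leq c(M)\cdot H$, and $c(F)=c(M)$ only when $F=M$.
\item[(C5)] For some $H\in\NN$, the function $q$ is bounded below on $H$-semistable lattices.
\end{enumerate}
\end{definition}

Our main tool is the following. It is proved in Section \ref{s:descent}, as is Proposition \ref{p:bogomolov} below.

\begin{theorem}\label{t:tool}
Given a Chern character, there is a lattice $V$ with these properties.
\begin{enumerate}
\item It is $H$-stable for every $H\in\NN$.
\item If $L\in P$ has class in $\NN$, then every nearly exact sequence $0\to V(-L)\to W\to V$ with $s(W)=s(V(-L))+s(V)$ is split exact.
\end{enumerate}
\end{theorem}

By (1), $\Hom(V,V(-L))=0$ for $L$ as in (2). Also a nonzero endomorphism of $V$ is injective, hence bijective by (C4). In our applications the endomorphisms of $V$ in $\LL$ form a finite-dimensional algebra, which is therefore $k$.

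We shall verify (C5) by projecting to a plane. Let $S=k[x,y,z]$, with all three variables of degree $m>0$. For a finitely generated graded $S$-module $M$ with Hilbert series $h_M(t)$, define integers $r_0,c_0,s_0$ by
\[ \kappa_M(u)=(1-e^{-mu})^3\,h_M(e^{-u})=r_0+c_0u+s_0u^2/2+\cdots . \]
If $M\langle i\rangle_j=M_{i+j}$, then $\kappa_{M\langle i\rangle}=e^{iu}\kappa_M$. The number $r_0$ is the rank of $M$. If $M\neq0$, the first nonzero coefficient of $\kappa_M$ is positive and occurs in degree $3-\dim M$. When $r_0>0$ we put $\xi_0=c_0/r_0$ and $q_0=\xi_0^2-s_0/r_0$.

\begin{proposition}\label{p:bogomolov}
Let $\Lambda$ be a graded $S$-algebra, generated as an $S$-module by finitely many homogeneous elements with degrees in $[-n_0,n_0]$. Let $M\neq0$ be a finitely generated graded $\Lambda$-module which is reflexive over $S$. If $\xi_0(F)\leq\xi_0(M)$ for all nonzero graded $\Lambda$-submodules $F$, then $q_0(M)\geq-n_0^2$.
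\end{proposition}

\subsection{Proof of Theorem \ref{t:kodaira}}

Let $N$ be the space of $\mathbb{Q}$-Cartier divisors on $Z$ modulo numerical equivalence. It has the required signature by the Hodge index theorem on a resolution. Let $\NN$ be the set of nef classes of positive square. A Weil divisor defines a linear form on $N$, and hence an element of $N$.

For a lattice $M$, let $r(M)$ be its rank over $\OO_Z$, and let $c(M)\in N$ be the class of $c_1(M)-r(M)K_Z/2$. By (\ref{e:length}) we have $c(M(L))=c(M)+r(M)L$ for $L\in P$. Riemann--Roch on a resolution gives
\begin{equation}\label{e:rr}
 \chi(M(D))=\chi(M)+c(M)\cdot D+r(M)D^2/2
\end{equation}
for every Cartier divisor $D$. It follows that
\[ f_M(L)=2\chi(M(L))-2c(M)\cdot L-r(M)L^2\qquad(L\in P) \]
depends only on the class of $L$ modulo Cartier divisors. Define $s(M)$ to be the average of $f_M$ over these finitely many classes. We check that $(r,c,s)$ is a Chern character.

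A nearly exact sequence stays nearly exact after twisting by $L$, and the cokernel of its last map has finite length. Thus $\chi(M(L))\leq\chi(M'(L))+\chi(M''(L))$, which gives (C1). Equality holds if the sequence is locally split. Condition (C2) follows from the identity
\[ f_{M(L')}(L)=f_M(L+L')+2c(M)\cdot L'+r(M)L'^2, \]
and (C3) is clear. For (C4), embed $M$ in a sum of copies of a line bundle $\OO_Z(D)$. Then $r(F)D-c_1(F)$ is represented by an effective divisor for every sublattice $F$. If $r(F)=r(M)$, then $c_1(M)-c_1(F)$ is represented by the divisorial cycle of $M/F$. This is effective, and is zero only if $F=M$.

For (C5), take a very ample divisor $H$ and a finite morphism $\pi:Z\to\mathbb{P}^2$ with $\pi^*\OO(1)=\OO_Z(H)$. The direct image of a lattice is a vector bundle. So $\Gamma(M)=\bigoplus_nH^0(M(nH))$ is finitely generated and reflexive over $S$, where $m=1$, and it is a module over $\Lambda=\Gamma(A)$. Comparing its Hilbert polynomial with (\ref{e:rr}) gives
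\[ r_0=r(M)H^2,\qquad \xi_0=\frac{\xi(M)\cdot H}{H^2}-\frac32,\qquad \chi(M)=r_0+\frac32c_0+\frac12s_0 . \]
A graded $\Lambda$-submodule of $\Gamma(M)$ agrees in large degrees with $\Gamma(F)$ for an $A$-submodule $F\subset M$. Hence Proposition \ref{p:bogomolov} applies to $\Gamma(M)$ whenever $M$ is $H$-semistable. It shows that $\chi(M)/r(M)$ is bounded above on the $H$-semistable lattices whose slopes lie in a given bounded subset of $N$.

Now let $M$ be any $H$-semistable lattice. Twisting by a Cartier divisor, which does not change $q$, we can assume that $\xi(M)$ lies in a fixed bounded set. Apply the preceding bound to the semistable lattices $M(L)$, where $L$ runs over fixed representatives of $P$ modulo Cartier divisors. This bounds $s(M)/r(M)$ above, and (C5) follows.

Let $V$ be given by Theorem \ref{t:tool}, and put $B=\sEnd_A(V)$. Then $H^0(B)=k$, and $H^0(B(-L))=0$ for nef and big $L\in P$. The group $H^1(B(-L))$ classifies locally split extensions of $A$-modules
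\[ 0\longrightarrow V(-L)\longrightarrow W\longrightarrow V\longrightarrow0 . \]
Here $W$ is a lattice and $s$ is additive, so the extension splits. Thus $H^1(B(-L))=0$. Reflexive sheaves on $Z$ are Cohen--Macaulay, so by Serre duality and (\ref{e:dual}), $H^i(\omega_B(L))$ is dual to $H^{2-i}(B(-L))$. \qed

\section{Log terminal implies rational}\label{s:rational}

In characteristic zero, De Deyn (\cite{DD}, Theorem 1.1) has shown that an order $B$ on a variety $X$ of any dimension has a \emph{resolution} in the following sense. There is a smooth Deligne--Mumford stack $\YY$, a proper birational morphism $\sigma:\YY\to X$, and an Azumaya algebra $\BB$ on $\YY$ with a map $\sigma^*B\to\BB$ which is generically an isomorphism.

\begin{definition}
Let $k$ have characteristic zero. A resolution of a maximal order $B$ is rational if
\[ R\sigma_*\BB=B\qquad\text{and}\qquad R^i\sigma_*(\BB\otimes\omega_\YY)=0\ \text{ for } i>0 . \]
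A maximal order is rational if some equivalent order has a rational resolution.
\end{definition}

If $B$ has a rational resolution, then Grothendieck duality shows that $B$ is Cohen--Macaulay and $\sigma_*(\BB\otimes\omega_\YY)=\omega_B$. So the analogues of both cohomological conditions discussed in \cite{Chan}, \S2, hold. Rationality depends only on the Brauer class. Since $\OO_\YY$ is a summand of $\BB$, the order $\OO_X$ is rational exactly when $X$ has rational singularities.

For the rest of this section, $R=\bigoplus_{i\geq0}R_i$ is a finitely generated normal domain of dimension three with $R_0=k$. We write $\m=R_{>0}$, $X=\Spec R$ and $U=X\setminus\{\m\}$. A maximal order $A$ is \emph{quasi-homogeneous} if it is a $\mathbb{Z}$-graded algebra over such a ring, and we use the same term in other dimensions.

\begin{theorem}\label{t:rational}
In characteristic zero, every quasi-homogeneous log terminal maximal order of dimension three is rational.
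\end{theorem}

The algebraic content of this theorem holds more generally. Let $A$ be a graded maximal $R$-order with $K_A$ $\mathbb{Q}$-Cartier. The components of $\Delta$ are homogeneous. Choose $n>0$ such that $n\Delta$ is integral and $nK_A$ is Cartier. Then
\[ \omega_X^{[n]}(n\Delta)\simeq R\langle-na\rangle \]
as graded modules, for some $a=a(A)\in\frac1n\mathbb{Z}$. Here $\omega_X$ is graded by the action of $\mathbb{G}_m$ on differential forms, which makes it the graded canonical module of $R$ (see \cite{Watanabe}).

\begin{theorem}\label{t:cm}
Let $k$ have any characteristic. If $a(A)>0$, there is a graded lattice $V$ such that $B=\End_A(V)$ has the following properties.
\begin{enumerate}
\item $B$ is a Cohen--Macaulay $R$-module.
\item $B_0=k$, $B_j=0$ for $j<0$, and $(\omega_B)_j=0$ for $j\leq0$.
\end{enumerate}
The condition $a(A)>0$ holds whenever $A$ is log terminal.
\end{theorem}

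For example, let $R$ be a weighted polynomial ring in three variables. Then $a(A)$ is the sum of the weights minus the degree of $\Delta$. When this is positive, $A$ is equivalent to a maximal order which is free over $R$. In positive characteristic the theorem is of interest already for $A=R$, since a log terminal cone need not be Cohen--Macaulay \cite{Bernasconi}.

\begin{note}\label{n:graded}
In characteristic zero, quasi-homogeneity is in effect a condition on $(X,\Delta)$. Suppose that $\alpha\in\Br(K)$ ramifies only on homogeneous divisors of $X$. Then it is unramified on the graded quotient ring $K_0[t^{\pm1}]$ of $R$. By Faddeev's sequence (\cite{GS}, \S6.4), it is the sum of a class from $K_0$ and a cyclic class $(\chi,t)$. After multiplying all degrees by the order of $\chi$, it is therefore represented by a graded Azumaya $K_0[t^{\pm1}]$-algebra. Take a graded $R$-order spanning this algebra. At each prime divisor where it is not maximal, replace it repeatedly by the left order of its radical. We reach a $\mathbb{G}_m$-stable hereditary order, and this lies in only finitely many maximal orders (\cite{Reiner}, \S39), each of which is then $\mathbb{G}_m$-stable. Choosing one at each divisor gives a graded maximal order of class $\alpha$. In particular, our theorems apply to the toric and Kleinian ramification data of \cite{CI26}.
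\end{note}

\subsection{Proof of Theorem \ref{t:cm}}

We begin with the last assertion. Write $K=K_0(t)$, where $t$ is homogeneous of degree $g>0$. A homogeneous generator of $\omega_X^{[n]}(n\Delta)$ has the form $ft^{na/g}(dt/t\wedge\eta)^{\otimes n}$, with $f\in K_0$ and $\eta$ a $2$-form of $K_0$. The valuation $t=0$ is centred at $\m$ and has discrepancy $a/g-1$. So $a>0$ if $(X,\Delta)$ is klt.

Now assume that $a>0$. Let $\LL$ be the category of graded lattices, and write $M^{\omega^j}$ for the $j$th iterate of the autoequivalence $M\mapsto M^\omega$. Then $M^{\omega^n}\simeq M\langle-na\rangle$. Let $L=(i,j)\in P=\mathbb{Z}^2$ act by $M(L)=M^{\omega^j}\langle i\rangle$. Take $N=\mathbb{Q}$ with the usual product and $\NN=\mathbb{Q}_{>0}$, and give $(i,j)$ the class $i-ja$.

Choose a homogeneous system of parameters $x,y,z\in R$ of a common degree $m$, and put $S=k[x,y,z]$. Define $(r,c,s)$ by
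\begin{equation}\label{e:average}
 \frac1n\sum_{j=0}^{n-1}e^{jau}\,\kappa_{M^{\omega^j}}(u)=r(M)+c(M)u+s(M)u^2/2+\cdots .
\end{equation}
The summand has period $n$ in $j$. So replacing $M$ by $M^{\omega^j}\langle i\rangle$ multiplies the left side by $e^{(i-ja)u}$, which gives (C2). The last map of a nearly exact sequence, and of each of its twists, has cokernel of dimension at most one. This gives (C1), with equality if the sequence is locally split on $U$. Condition (C3) is clear.

We claim that $c=c_0$. A nonzero homogeneous element of $\omega_X$ identifies $M^\omega$ with $M(D)\langle i\rangle$, where $i$ and the effective divisor $D\in\Div(A)$ do not depend on $M$. By (\ref{e:length}), $\xi_0(M^\omega)-\xi_0(M)$ is independent of $M$. Iterating $n$ times shows that it equals $-a$. So every summand in (\ref{e:average}) begins with $r_0(M)+c_0(M)u$. This proves the claim, and shows also that
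\[ q(M)=\frac1n\sum_{j=0}^{n-1}q_0(M^{\omega^j}) . \]
Condition (C4) holds for $c_0$, because $M$ embeds in a graded free $S$-module, and $\dim M/F=2$ for a proper sublattice $F$ of the same rank. If $M$ is semistable, then so are its twists, and (C5) follows from Proposition \ref{p:bogomolov} with $\Lambda=A$.

Let $V$ be given by Theorem \ref{t:tool}. We have $B_j=\Hom_A(V,V\langle j\rangle)_0$ and, by (\ref{e:dual}), $(\omega_B)_j=\Hom_A(V,V^\omega\langle j\rangle)_0$. So (2) follows from the stability of $V$.

For $L\in P$, put $F_L=\Hom_A(V,V(L))$. We show that $H^2_\m(F_L)_0=0$ for every $L$. Suppose first that the class of $L$ is negative. An element of $H^2_\m(F_L)_0=H^1(U,F_L)_0$ defines a $\mathbb{G}_m$-equivariant, locally split extension of $V|_U$ by $V(L)|_U$. Taking sections over $U$ gives a nearly exact sequence $0\to V(L)\to W\to V$ of graded lattices on which $s$ is additive. It splits by Theorem \ref{t:tool}, so the element is zero.

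For the remaining $L$ we use duality. Let $F$ be a graded reflexive $R$-module, and put $F^\vee=\Hom_R(F,\omega_X)=\Hom_S(F,\omega_S)$. As an $S$-module, $F$ is locally free away from the origin. Since $\omega_S$ has depth three, $\operatorname{Ext}^1_S(F,\omega_S)=H^1(U,F^\vee)$. Graded local duality therefore gives
\begin{equation}\label{e:local}
 H^2_\m(F)_j^*\simeq H^2_\m(F^\vee)_{-j},\qquad H^3_\m(F)_j^*\simeq (F^\vee)_{-j}.
\end{equation}
By (\ref{e:dual}), $F_L^\vee\simeq F_{L'}$ with $L'=(0,1)-L$. If the class of $L$ is nonnegative, then that of $L'$ is at most $-a<0$. So $H^2_\m(F_L)_0=0$ in this case too.

Taking $L=(i,0)$ for all $i$, we get $H^2_\m(B)=0$. As $B$ is reflexive, it has depth three. \qed

\subsection{Proof of Theorem \ref{t:rational}}

Let $B$ be as in Theorem \ref{t:cm}. We show that the weighted blowup of the vertex gives a rational resolution of $B$.

For $f\in R$ homogeneous of positive degree, the action map $\mathbb{G}_m\times\{f=1\}\to\{f\neq0\}$ is \'etale. Thus $(U,\Delta)$ is \'etale locally the product of $\mathbb{G}_m$ and a klt surface pair with coefficients $1-1/e_C$. Such a pair is locally the quotient of a smooth surface by a finite group, with ramification indices $e_C$, because its index one cover has Du Val singularities (see \cite{KM}, Chapters 4 and 5). Hence $U$ is the coarse space of a unique smooth Deligne--Mumford stack $\UU$ which has trivial generic stabiliser and has stabiliser $\mu_{e_C}$ at the generic point of each prime divisor $C$. The action of $\mathbb{G}_m$ lifts to $\UU$, and $\ZZ=[\UU/\mathbb{G}_m]$ is a smooth proper Deligne--Mumford stack of dimension two.

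The order $B$ induces a reflexive order $\BB_\UU$ on $\UU$. Along $C$ it is given by $\sum_i(\operatorname{rad}B_C)^i\tau^{-i}$, where $\tau^{e_C}$ is a local equation of $C$. This order is Azumaya in codimension one and has direct image $B|_U$ (see \cite{DD}, \S2). The construction is equivariant, so $\BB_\UU$ descends to a reflexive sheaf of algebras $\BB_\ZZ$ on $\ZZ$. As $\ZZ$ is smooth of dimension two, $\BB_\ZZ$ is locally free. Being Azumaya in codimension one, it is then Azumaya everywhere. By duality, the direct image of $\BB_\UU\otimes\omega_\UU$ is $\omega_B|_U$.

Let $\YY=[(\UU\times\mathbb{A}^1)/\mathbb{G}_m]$, where the coordinate on $\mathbb{A}^1$ has degree $-1$. This is a line bundle over $\ZZ$, and $\UU$ is the complement of its zero section $E$. Its coarse space is $\operatorname{Proj}\bigoplus_{i\geq0}R_{\geq i}$, so the natural map $\sigma:\YY\to X$ is proper and birational. Let $\BB$ be the pullback of $\BB_\ZZ$. Since $\omega_\YY(E)$ is the pullback of $\omega_\ZZ$, pushing forward to $\ZZ$ gives
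\[ H^i(\YY,\BB)=\bigoplus_{j\geq0}H^i(U,B)_j,\qquad H^i(\YY,\BB\otimes\omega_\YY)=\bigoplus_{j\geq1}H^i(U,\omega_B)_j . \]
In particular $H^0(\YY,\BB)=B_{\geq0}=B$, so $(\sigma,\BB)$ is a resolution of $B$. For $i=1$ both sums vanish, by Theorem \ref{t:cm}(1) and (\ref{e:local}). For $i=2$ their terms are dual to $(\omega_B)_{-j}$ with $j\geq0$ and to $B_{-j}$ with $j\geq1$. These vanish by Theorem \ref{t:cm}(2). There is no cohomology on $U$ in higher degrees. \qed

\section{A terminal order which is not rational}\label{s:kummer}

In this section $k$ has characteristic zero. Let $T$ be the Jacobian of a curve of genus two, with theta divisor $\Theta$. The system $|2\Theta|$ maps $T$ onto the Kummer quartic $Q=\{f=0\}\subset\mathbb{P}^3$. The map $T\to Q$ is a double cover, \'etale outside the set $\Sigma$ of sixteen nodes of $Q$. The Gysin sequence
\[ H^2(\mathbb{P}^3\setminus Q,\mu_2)\longrightarrow H^1(Q\setminus\Sigma,\mathbb{Z}/2)\longrightarrow H^3(\mathbb{P}^3\setminus\Sigma,\mu_2)=0 \]
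gives a Brauer class $\beta$ which ramifies only on $Q$, with ramification cover $T$. This class is well known from the quadratic line complex; see \cite{HR}.

For $d\geq4$, let $\alpha$ be the pullback of $\beta$ to the function field of $X=\mathbb{A}^4\times\mathbb{A}^{d-4}$. It ramifies only on $D=\{f=0\}$, and $\Delta=D/2$. It contains a quasi-homogeneous maximal order, by the argument of Note \ref{n:graded}.

\begin{theorem}\label{t:kummer}
\leavevmode
\begin{enumerate}
\item Every maximal order on $X$ of class $\alpha$ is terminal, but none is Cohen--Macaulay at the origin. In particular, these orders are not rational.
\item No maximal order $B$ on $\mathbb{P}^3$ of class $\beta$ satisfies $H^i(B(-L))=0$ for all $i<3$ and all ample $L\in\Div(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Blow up the origin of $\mathbb{A}^4$, and then the strict transforms of the sixteen lines over $\Sigma$. After taking the product with $\mathbb{A}^{d-4}$, this is a log resolution of $(X,D/2)$. The discrepancies are $3-4/2=1$ and $2-2/2=1$. By \cite{KM}, Corollary 2.31, the pair is terminal. Hence so is the order (\cite{eleven}, Remark 2.19).

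Let $\OO$ be the local ring of $X$ at the origin, and suppose that $B$ is a maximal $\OO$-order of class $\alpha$ which is Cohen--Macaulay, that is, free. Then $B(D/2)\simeq\Hom_\OO(B,\OO)$ is free, and hence so is the ideal
\[ J=B(-D/2)=fB(D/2). \]
Therefore $\bar B=B/J$ is a maximal Cohen--Macaulay module over $\OO_D=\OO/(f)$. The ring $\OO_D$ is a hypersurface which is regular in codimension one, so it is normal, and $\bar B$ is reflexive over it. Moreover $\bar B$ is an order in the simple algebra $B_D/J_D$, whose centre $F$ is the quadratic extension of $k(D)$ induced by $T\to Q$. Let $\tilde\OO$ be the normalisation of $\OO_D$ in $F$.

We claim that $\tilde\OO\subset\bar B$. By reflexivity it suffices to check this at a prime $\mathfrak{q}$ of $\OO$ of height two containing $f$. There $f$ is a regular parameter, so $\OO'=\OO_{\mathfrak q}[\tau]/(\tau^2-f)$ is regular. The $\OO'$-order $\BB=B_{\mathfrak q}\oplus J_{\mathfrak q}\tau^{-1}$ is free, and it is Azumaya in codimension one as in the proof of Theorem \ref{t:rational}. So it is Azumaya. The substitution $\tau\mapsto-\tau$ induces an automorphism of $\BB/\tau\BB$ whose square is the identity and whose fixed ring is $\bar B_{\mathfrak q}$. \'Etale locally this automorphism is conjugation by a diagonal matrix with entries $\pm1$, so the fixed ring is a product of matrix algebras. The centre of $\bar B_{\mathfrak q}$ is thus finite and \'etale over $\OO_{D,\mathfrak q}$. It is therefore $\tilde\OO_{\mathfrak q}$, which proves the claim.

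The reduced trace of $B_D/J_D$ over $F$ maps $\bar B$ into $\tilde\OO$, and restricts on $\tilde\OO$ to multiplication by a positive integer. So $\tilde\OO$ is a direct summand of $\bar B$, and is Cohen--Macaulay. But $\tilde\OO$ is the localisation at the vertex of a polynomial ring in $d-4$ variables over
\[ R_T=\bigoplus_{j\geq0}H^0(T,\OO_T(2j\Theta)). \]
The ring $R_T$ has dimension three, and $H^2_\m(R_T)_0=H^1(T,\OO_T)\neq0$. This contradiction proves (1).

Suppose that $B$ satisfies the vanishing in (2), and let $H$ be a plane. Then $H^1(B(jH))=H^2(B(jH))=0$ for $j<0$. The vanishing for $j\ll0$ forces $B$ to be locally free. Since $K_B\equiv-2H$, Serre duality and (\ref{e:dual}) give the same vanishing for $j\geq0$. So $\bigoplus_jH^0(B(jH))$ is a free order on $\mathbb{A}^4$ of class $\alpha$. It is Azumaya in codimension one away from $D$. At $D$ it is obtained from $B_Q$ by an unramified extension of discrete valuation rings with purely transcendental residue extension. It is therefore hereditary there with simple quotient by the radical, and so maximal (\cite{AG}, Theorem 2.3). This contradicts (1).
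\end{proof}

\section{Minimising the discriminant}\label{s:descent}

It remains to prove Theorem \ref{t:tool} and Proposition \ref{p:bogomolov}.

\subsection{Setup}

Assume (C1)--(C4). By (C3) and (C4), the numbers $\xi(F)\cdot H$ attain a maximum on the sublattices of a given lattice $M$. The usual argument then gives a Harder--Narasimhan filtration of $M$ by saturated sublattices, whose factors are $H$-semistable with $\xi\cdot H$ strictly decreasing.

Take any filtration of $M$ by saturated sublattices, with factors $M_i$. Put $r_i=r(M_i)$ and $\xi_i=\xi(M_i)-\xi(M)$. Then $\sum r_i\xi_i=0$, and the inequality $s(M)\leq\sum s(M_i)$ becomes
\begin{equation}\label{e:basic}
 \sum_ir_i\bigl(q(M_i)-\xi_i^2\bigr)\leq r(M)\,q(M).
\end{equation}
We also use the Hodge index inequality: if $H^2>0$, then $\xi^2\leq(\xi\cdot H)^2/H^2$, with equality only when $\xi$ is a multiple of $H$.

Let $\mathcal{S}$ be the class of lattices which are $H$-semistable for at least one $H\in\NN$.

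\begin{lemma}\label{l:wall}
Let $M\in\mathcal{S}$ and $H_1\in\NN$. If $M$ is not $H_1$-stable, then there is $M'\in\mathcal{S}$ with $r(M')<r(M)$ and $q(M')\leq q(M)$.
\end{lemma}

\begin{proof}
Let $M$ be $H_0$-semistable, and put $H_t=(1-t)H_0+tH_1$. For a saturated sublattice $F$ of smaller rank, consider the affine function
\[ \phi_F(t)=(\xi(F)-\xi(M))\cdot H_t . \]
The numbers $\phi_F(0)$ and $\phi_F(1)$ lie in a discrete subgroup of $\mathbb{Q}$. The former are nonpositive and the latter are bounded above. By hypothesis $\phi_F(1)\geq0$ for some $F$. For each such $F$, let $t_F$ be the least zero of $\phi_F$ in $[0,1]$. Only finitely many values $\phi_F(1)\geq0$ occur, and for each of them $t_F$ is least when $\phi_F(0)$ is greatest. So some $F$ minimises $t_F$.

Put $H=H_{t_F}\in\NN$. Then $M$ is $H$-semistable, and $F$ has the same $H$-slope as $M$. Hence $M_1=F$ and $M_2=(M/F)^{**}$ are $H$-semistable. Both $\xi_1$ and $\xi_2$ are orthogonal to $H$, so $\xi_i^2\leq0$. By (\ref{e:basic}), $q(M_i)\leq q(M)$ for some $i$.
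\end{proof}

\subsection{Proof of Theorem \ref{t:tool}}

Apply Lemma \ref{l:wall} repeatedly, with $H_1$ the class in (C5). This shows that $\delta=\inf_{\mathcal S}q$ is finite. By (C3) there is $\lambda>0$ such that $L^2\geq4\lambda$ for all $L\in P$ with class in $\NN$. Choose a rational number $\delta_1$ with $\delta-\lambda<\delta_1<\delta$, and put
\[ \bar q=q-\delta_1,\qquad \Phi=r^2\bar q=c^2-rs-\delta_1r^2 . \]
On $\mathcal{S}$, the function $\Phi$ is positive and has bounded denominators. The class
\[ \mathcal{S}_0=\{M\in\mathcal{S}\mid\bar q(M)<\lambda\} \]
is nonempty. \emph{We take $V\in\mathcal{S}_0$ with $\Phi(V)$ minimal.} If $V$ were not stable for some element of $\NN$, Lemma \ref{l:wall} would give a member of $\mathcal{S}_0$ with smaller $\Phi$. This proves (1).

Now let $0\to V(-L)\to W\to V$ be as in (2). Write
\[ r=r(V),\qquad\ell=L^2,\qquad\gamma=\ell/4-\bar q(V)>0 . \]
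By (C2) and the hypothesis on $s(W)$,
\[ r(W)=2r,\qquad\xi(W)=\xi(V)-L/2,\qquad\bar q(W)=-\gamma . \]

We first bound the sublattices of $W$. For a saturated sublattice $F$, put $\deg F=r(F)(\xi(F)-\xi(W))\cdot L$. Let $r'$ and $r''$ be the values of the rank function on the kernel of $F\to V$ and on the reflexive hull of its image, with the value $0$ for a zero module. The kernel lies in $V(-L)$, and both $V(-L)$ and $V$ are $L$-semistable. Since $r'+r''=r(F)$ and $r''\leq r$, we get
\begin{equation}\label{e:sub}
 \deg F\leq(r''-r')\,\frac\ell2\leq\min\{r(F),\,2r-r(F)\}\,\frac\ell2 .
\end{equation}

Let $0=F_0\subset\cdots\subset F_n=W$ be the Harder--Narasimhan filtration with respect to $L$, with factors $W_i$. Put $r_i=r(W_i)$, $\xi_i=\xi(W_i)-\xi(W)$ and $m_i=\xi_i\cdot L$, so that $\sum r_im_i=0$. Applying (\ref{e:sub}) to $F_1$ and $F_{n-1}$ gives $m_1\leq\ell/2$ and $m_n\geq-\ell/2$. Applying it to the last step with $m_i>0$ shows that the positive terms of $\sum r_im_i$ add up to at most $r\ell/2$. The negative terms have the opposite sum. Thus for every $i$,
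\begin{equation}\label{e:bounds}
 |m_i|\leq\ell/2,\qquad r_i|m_i|\leq r\ell/2 .
\end{equation}

Inequality (\ref{e:basic}) remains true with $\bar q$ in place of $q$. So there is an $i$ with $\bar q(W_i)-\xi_i^2\leq-\gamma$. Since $W_i\in\mathcal{S}$, the Hodge index inequality and (\ref{e:bounds}) give
\[ 0<\bar q(W_i)\leq\xi_i^2-\gamma\leq\frac{m_i^2}{\ell}-\gamma\leq\frac\ell4-\gamma=\bar q(V). \]
In particular $W_i\in\mathcal{S}_0$, $m_i\neq0$ and $1/\ell-\gamma/m_i^2>0$. Using both parts of (\ref{e:bounds}), we obtain
\[ \Phi(W_i)\leq(r_im_i)^2\Bigl(\frac1\ell-\frac{\gamma}{m_i^2}\Bigr)\leq\frac{r^2\ell^2}{4}\Bigl(\frac1\ell-\frac{4\gamma}{\ell^2}\Bigr)=r^2\bar q(V)=\Phi(V). \]
By the choice of $V$, equality holds throughout. Hence $|m_i|=\ell/2$, $r_i=r$ and $\xi_i^2=m_i^2/\ell$. It follows that $\xi_i=\pm L/2$.

If $\xi_i=L/2$, then $i=1$ and we put $F=F_1$. If $\xi_i=-L/2$, then $i=n$ and we put $F=F_{n-1}$. In both cases $r(F)=r$ and $c(F)=c(V)$, so $\deg F=r\ell/2$. By (\ref{e:sub}) we have $r'=0$, that is, $F\to V$ is injective. By (C4) it is an isomorphism, and so the sequence splits. \qed

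\subsection{Proof of Proposition \ref{p:bogomolov}}

The invariants $(r_0,c_0,s_0)$ satisfy (C1)--(C4) on graded reflexive $S$-modules, with $P=\mathbb{Z}$ acting by shifts. So Harder--Narasimhan filtrations exist and (\ref{e:basic}) holds.

We first recall why $q_0(G)\geq0$ for a semistable graded reflexive $S$-module $G$. By (\ref{e:basic}), applied to a filtration with stable factors of the same slope, we can assume that $G$ is stable. It is then indecomposable, so after a shift it lives in degrees divisible by $m$. Thus it is the module of twisted sections of a stable vector bundle $\mathcal{G}$ on $\mathbb{P}^2$, and
\[ (r_0,c_0,s_0)=\bigl(\operatorname{rank}\mathcal{G},\ m\,c_1(\mathcal{G}),\ 2m^2\mathrm{ch}_2(\mathcal{G})\bigr). \]
Stability and Serre duality give $h^0(\sEnd\,\mathcal{G})=1$ and $h^2(\sEnd\,\mathcal{G})=0$. By Riemann--Roch,
\[ r_0^2\bigl(1-q_0(G)/m^2\bigr)=\chi(\sEnd\,\mathcal{G})\leq1, \]
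so $q_0(G)\geq0$.

Now let $M$ be as in the proposition, and let $G_1,\ldots,G_n$ be its Harder--Narasimhan factors as an $S$-module. We bound their slopes by an argument of the kind used in \cite{Simpson}, \S3. The $\Lambda$-submodule generated by $G_1$ is a torsion-free quotient of a sum of semistable modules $G_1\langle j\rangle$ with $|j|\leq n_0$. Its slope is therefore at least $\xi_0(G_1)-n_0$. By hypothesis its slope is at most $\xi_0(M)$. So $\xi_0(G_1)\leq\xi_0(M)+n_0$.

The dual $\Hom_S(M,S)$ satisfies the hypothesis of the proposition over $\Lambda^{\mathrm{op}}$, since its saturated submodules are the duals of the torsion-free quotients of $M$. The same argument thus gives $\xi_0(G_n)\geq\xi_0(M)-n_0$. Hence $|\xi_0(G_i)-\xi_0(M)|\leq n_0$ for all $i$. As $q_0(G_i)\geq0$, inequality (\ref{e:basic}) gives $q_0(M)\geq-n_0^2$. \qed

\section{Concluding remarks}

When the maximal order is allowed to vary in its Brauer class, Kodaira vanishing holds in dimension two and fails in dimension three. For quasi-homogeneous orders, log terminal implies rational in dimension three, while from dimension four onwards even terminal does not imply Cohen--Macaulay.

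Two questions are left open. The first is whether Theorem \ref{t:rational} holds without a grading. One would like to degenerate a log terminal order to a graded one and lift the lattice $V$. There are obstructions to lifting along the singular curves of the degeneration, and we have not overcome them. The second is whether the rank of $V$ can be controlled. Our argument gives no effective bound, and we do not know when $B$ can be found in the division algebra of the given class.

\end{document}
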